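\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Lo}{\mathcal L_0}
\newcommand{\OO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\Y}{\mathbf Y}
\newcommand{\U}{\mathbf U}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal coupling rates in averaging]{Optimal coupling rates in the averaging principle for a completely integrable stochastic Hamiltonian system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a completely integrable stochastic Hamiltonian system under a perturbation of order $\epsilon$. On the time scale $1/\epsilon$ the energies can be coupled with the averaged motion plus its Gaussian correction, uniformly in time and in $L^p$, with error $O(\epsilon\log(1/\epsilon))$. For a Hamiltonian perturbation they can be coupled on the time scale $1/\epsilon^2$ with the limiting diffusion, with the same error. This answers a question of X.-M. Li. The limits may be degenerate. Neither bound can be improved by any coupling, unless the transversal part of the perturbation is constant on the initial torus.
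\end{abstract}
\maketitle

\section{Introduction}

{\it The Model.} Let $H=(H_1,\dots,H_n)$ be a completely integrable family on a $2n$-dimensional symplectic manifold $(M,\omega)$, and let $V,K$ be smooth vector fields. Li \cite{Li08} studied the equation
\begin{equation}\label{sde}
dy^\epsilon_t=\sum_{k=1}^nX_{H_k}(y^\epsilon_t)\circ dB^k_t+V(y^\epsilon_t)\,dt+\epsilon K(y^\epsilon_t)\,dt,\qquad y^\epsilon_0=y_0,
\end{equation}
in the following setting, which we keep.

\medskip\noindent{\bf Condition R.} The field $V$ commutes with each $X_{H_k}$, and $\omega(V,X_{H_k})=0$. The point $y_0$ lies in an action-angle domain $U_0$ of regular tori, on which $(H,\theta):U_0\to D\times\T^n$ is a diffeomorphism.

\medskip
Fix an open set $D'$ containing $x_0=H(y_0)$, with compact closure in $D$. A bar denotes the average over $\theta\in\T^n$. Let $\Lo=\frac12\sum_kL_{X_{H_k}}^2+L_V$, and let $\Lo^{-1}$ be its inverse on functions of average zero. Put
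\begin{equation}\label{coef}
f_i=\omega(X_{H_i},K),\quad \chi=\Lo^{-1}(f-\bar f),\quad
\mathsf a_{ij}=-\overline{\chi_if_j+\chi_jf_i},\quad \mathsf b=-\overline{L_K\chi}.
\end{equation}
Let $\bar H$ solve $\frac d{dt}\bar H_t=\bar f(\bar H_t)$, $\bar H_0=x_0$. The main theorem of \cite{Li08} bounds the $L^p$ distance between $H(y^\epsilon_{t/\epsilon})$ and $\bar H_t$ by $C\epsilon^{1/4}$. For Hamiltonian $K$, the same paper obtains a diffusion as the weak limit of $H(y^\epsilon_{t/\epsilon^2})$ and leaves the rate of convergence open.

\medskip
{\it Main Results.} We find the exact order of the pathwise error on both time scales. The suprema below run over a bounded time interval, up to the exit from $D'$. Let $\zeta$ be the Gaussian process
\begin{equation}\label{zeta}
d\zeta_t=\nabla\bar f(\bar H_t)\zeta_t\,dt+\mathsf a(\bar H_t)^{1/2}dW_t,\qquad\zeta_0=0 .
\end{equation}
Theorem \ref{th-1} gives, for every $p<\infty$, a coupling with
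\[
\Big\|\sup_t\big|H(y^\epsilon_{t/\epsilon})-\bar H_t-\sqrt\epsilon\,\zeta_t\big|\Big\|_p\le C\epsilon\log(1/\epsilon).
\]
If $\bar f=0$, as for Hamiltonian $K$, let $z$ be the diffusion with covariance $\mathsf a$ and It\^o drift $\mathsf b$. Theorem \ref{th-2} gives a coupling with
\[
\Big\|\sup_t\big|H(y^\epsilon_{t/\epsilon^2})-z_t\big|\Big\|_p\le C\epsilon\log(1/\epsilon).
\]
No assumption is made on the rank of $\mathsf a$. By Theorem \ref{th-3}, if $f(x_0,\cdot)$ is not constant, then under every coupling both suprema exceed $c\,\epsilon\log(1/\epsilon)$ with probability tending to one. As in \cite{Li08}, we do not treat passage through singular fibres.

A simple example is $d\theta=dB$, $dH=\epsilon\cos\theta\,dt$ on a cylinder. Here $\chi=-2\cos\theta$, $\mathsf a=2$ and $\mathsf b=0$. The formula printed in \cite[Theorem 4.1]{Li08} gives variance $1$ in this example, so we derive the coefficients \eqref{coef} afresh.

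\medskip
{\it Remarks On Earlier Work.} The order $\epsilon^{1/2}$ in the averaging principle for smooth fast-slow diffusions is known. R\"ockner and Xie \cite{RX1,RX2} prove it, together with weak error bounds at a fixed time for the normal deviation and for the diffusion limit. Li \cite{Li16} obtained the fixed-time Wasserstein rate $\epsilon^r$, $r<1/4$, for a class of random differential equations that does not contain \eqref{sde}.

Less is known for whole paths. On the first time scale, Bakhtin and Kifer \cite{BK} couple the slow motion with a diffusion with error $\epsilon^{1/2+\delta}$, for a small $\delta>0$. On the second, Kifer \cite{Ki} and Friz and Kifer \cite{FK} obtain an error $\epsilon^\delta$ when the fast motion does not depend on the slow one. For a scalar slow variable driven by a chaotic map, \cite{AM,LW} give path-space rates with exponents below $1/2$. These papers allow rougher coefficients or other fast motions. The rate found here is the one proved for sums of independent variables by Koml\'os, Major and Tusn\'ady \cite{KMT}, and in higher dimensions by Zaitsev \cite{Za}. We know of no earlier result with this rate for a fully coupled fast-slow system.

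Our proof does not use those theorems. We interpolate, in Lindeberg's manner, by following the true motion up to time $s$ and the limiting diffusion afterwards. The perturbed test functions of \cite{PSV} express the $s$-derivative of the law through derivatives of order at most four. Integrations by parts of Bismut--Elworthy--Li type \cite{EL}, arranged over dyadic scales like a paraproduct, turn these into a velocity field on path space. Each scale contributes one unit of error, and there are $\log(1/\epsilon)$ scales. Velocity fields have been used to bound Wasserstein distances in, for example, \cite{AJK,Bo}. To avoid ellipticity we add small loops to the noise, which cancel an unwanted L\'evy area. The related idea that fine-scale areas supply noise in bracket directions appears in \cite{Da,FL}. The lower bound is the usual Erd\H os--R\'enyi argument.

\section{Preliminaries}

\subsection{The equation in action-angle coordinates}\label{se:coord}
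Write $x=H$. Then $X_{H_k}=\Omega_k(x)\cdot\nabla_\theta$ and $V=\Omega_0(x)\cdot\nabla_\theta$, and the matrix $\Omega=(\Omega_1,\dots,\Omega_n)$ is invertible. Take $\kappa\in C_c^\infty(D;[0,1])$ equal to $1$ near the closure of $D'$. Replace $V,K$ by $\kappa V,\kappa K$, replace $\Omega$ by the $n\times2n$ matrix $(\kappa\Omega,(1-\kappa)\mathrm{Id})$, and let $B$ have $2n$ components. The modified equation lives on $\R^n\times\T^n$ and agrees with \eqref{sde} until $x$ leaves $D'$. Its coefficients are in $C_b^\infty$, and $\Omega\Omega^{\top}\ge c\,\mathrm{Id}$. Since
\begin{equation}\label{eig}
\Lo e^{ik\cdot\theta}=-\big(\tfrac12|\Omega^\top k|^2-ik\cdot\Omega_0\big)e^{ik\cdot\theta},
\end{equation}
$\Lo^{-1}$ preserves the $C_b^\infty$ functions of average zero.

Let $\lambda$ be $\sqrt\epsilon$ or $\epsilon$. Let $(x_t,\theta_t)$ be the modified solution at time $t/\lambda^2$, and rescale $B$ accordingly. For smooth $\psi$,
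\begin{equation}\label{ito}
\lambda^2d\psi(x_t,\theta_t)=(\Lo\psi+\epsilon L_K\psi)\,dt+\lambda\nabla_\theta\psi\,\Omega\,dB_t.
\end{equation}
Taking $\psi=\chi$ and $\varphi=-\nabla_\theta\chi\,\Omega$, we can rewrite $dx_t=\epsilon\lambda^{-2}f\,dt$ as
\begin{equation}\label{slow}
dx_t=\frac\epsilon{\lambda^2}\bar f(x_t)\,dt+\frac\epsilon\lambda\varphi\,dB_t-\frac{\epsilon^2}{\lambda^2}L_K\chi\,dt+\epsilon\,d\chi(x_t,\theta_t).
\end{equation}
Averaging $\Lo(\chi_i\chi_j)$ shows that $\mathsf a=\overline{\varphi\varphi^\top}$. Hence $\mathsf a(x)=0$ exactly when $f(x,\cdot)$ is constant.

\subsection{Estimates on Wiener space}
Let $W=(W^a)_{a\ge1}$ be independent Brownian motions on $[0,\infty)$, and let $N$ be an independent finite family of independent standard normal variables. Write $\mathfrak H$ for the Cameron--Martin space of $(W,N)$ and $\mathbf D$ for the Malliavin derivative. For a Hilbert space valued functional $\xi(y,W,N)$ with a parameter $y$, we write $\xi=\OO(\alpha)$ if
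\[
\big\|\,|\nabla_y^i\mathbf D^l\xi|\,\big\|_q\le C_{ilq}\,\alpha\qquad\text{for all }i,l\ge0,\ q<\infty,
\]
uniformly in $y$ and in all other parameters. The notation $\sup_t\xi_t=\OO(\alpha)$ means the same, with the supremum taken just inside the $L^q$ norm. We use three standard facts \cite{Ku,Nu}.

\begin{enumerate}
\item[(a)] Orders multiply under products. Let $\mathcal A=\langle u,\mathbf D\,\cdot\,\rangle$ be the derivative in a direction $u=\OO(\alpha)$ of $\mathfrak H$. Then $\mathcal A$ and its adjoint $\mathcal A^*\xi=(\mathcal A^*1)\xi-\mathcal A\xi$ map $\OO(\alpha')$ into $\OO(\alpha\alpha')$.
\item[(b)] If the directions $u_1,\dots,u_i$ are non-random, $\mathcal A_1^*\cdots\mathcal A_i^*1$ is the Wick product of centred Gaussians with standard deviations $|u_1|,\dots,|u_i|$. A polynomial of degree $i$ in Gaussian variables satisfies $\|\cdot\|_q\le q^{i/2}\|\cdot\|_2$ for $q\ge2$.
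\item[(c)] An It\^o integral of an adapted $\OO(\alpha)$ integrand over an interval of length $\delta$ is $\OO(\alpha\sqrt\delta)$, also with a supremum over the upper limit. For an SDE whose coefficients have summable $C^k$ norms for all $k$, the Jacobian of the flow, its inverse, and $C_b^\infty$ functions of the flow are $\OO(1)$, also with a supremum over $[0,1]$.
\end{enumerate}

\subsection{The superposition principle}\label{se:super}
We use \cite[Theorem 8.2.1]{AGS}. Let $\mu_s$, for $s$ in a compact interval, be a weakly continuous curve of finite positive measures of constant mass on a Euclidean space. Suppose that $\partial_s\mu_s+\operatorname{div}(v_s\mu_s)=0$ and $\iint|v_s|^pd\mu_s\,ds<\infty$ for some $p>1$. Then there is a measure, carried by the absolutely continuous solutions of $\dot\xx_s=v_s(\xx_s)$, whose marginal at each time $s$ is $\mu_s$.

\section{A Coupling Principle}
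This section is independent of the model. Let $\lambda>0$ be small, and put $\Lambda=\log(1/\lambda)$.

\medskip\noindent{\bf Condition M.} The processes $S^a$, $a\ge1$, are continuous martingales with $S^a_0=0$ and $d\langle S^a,S^b\rangle=A^{ab}dt$. There are adapted processes $\psi^{ab},G^{ab}$ and continuous martingales $M^{ab}$ with
\[
\lambda^2d\psi^{ab}=-\tfrac12(A^{ab}-\delta^{ab})\,dt+\lambda G^{ab}dt+\lambda\,dM^{ab}.
\]
The processes $A^{ab},\psi^{ab},G^{ab}$ and $d\langle M^{ab}\rangle/dt$ are bounded by a constant independent of $a,b,\lambda$. The vector fields $\beta,\sigma_1,\sigma_2,\dots$ on $\R^n$ are in $C_b^\infty$, and each $C^k$ norm of $\sigma_a$ decays faster than every power of $a$.

\medskip
We shall couple, on $[0,T]$ and with error $\lambda\Lambda$, the solutions of
\begin{equation}\label{YZ}
dY=\sum_a\sigma_a(Y)\,dS^a+\beta(Y)\,dt,\qquad dZ=\sum_a\sigma_a(Z)\,dW^a+\beta(Z)\,dt
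\end{equation}
started at the same point. We may take $T=1$, and we fix an exponent $p>20$.

Three reductions come first. Setting $\sigma_a=0$ for $a>d:=\lceil1/\lambda\rceil$ changes both solutions by at most $C\lambda$ in the norm $\|\sup_t|\cdot|\|_p$, by Burkholder's and Gronwall's inequalities. Next put $\sigma_0=\beta-\frac12\sum_a\nabla\sigma_a\,\sigma_a$, and replace $Y$ by the solution of
\begin{equation}\label{strat}
dY=\sum_a\sigma_a(Y)\circ dS^a+\sigma_0(Y)\,dt.
\end{equation}
This adds the drift $\frac12\sum_{a,b}(A^{ab}-\delta^{ab})(\nabla\sigma_a\,\sigma_b)(Y)$. By Condition M and an integration by parts, its time integral has norm at most $C\lambda$. So $Y$ again changes by at most $C\lambda$.

Finally we record the drivers in the state. Let $R\ge10$ be the absolute constant fixed in the proof of Lemma \ref{le:loop}. Enlarge $\R^n$ to $\R^{n+d}$, and give $\sigma_a$, $1\le a\le d$, the component $a^{-R}$ in coordinate $n+a$. The new coordinates start at zero. The coefficients still depend only on the first $n$ coordinates, and $\|\sigma_a\|_{C^k}\le C_ka^{-R}$. No constant below depends on $d$.

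Let $\phi_t(y)$ be the flow of \eqref{strat} with $W$ in place of $S$, and let $J_t$ be its Jacobian. Thus $Z_t=\phi_t(Y_0)$. Put
\[
\X_a=\sigma_a(y)\cdot\nabla_y,\qquad\gamma=\tfrac{19}{20},\qquad g_\delta(t)=\min\{1,(2-t/\delta)^+\}.
\]
Choose $h=2^{-j_*}$ with $L\lambda^2\Lambda\le h<2L\lambda^2\Lambda$, where the constant $L\ge1$ is fixed in Lemma \ref{le:cont}. Put $\delta_j=2^jh$.

The first lemma says that a displacement of the initial point along $\sigma_a$ can be undone, up to an error of order $\delta$, by shifting $W^a$ on the time scale $\delta$. The ramp $1-g_\delta$ alone would leave an error $\sqrt\delta$.

\begin{lemma}\label{le:loop}
For $\delta\ge h$ there is a random Lipschitz function $\ell$, depending only on $W$ and vanishing if $\delta>1/8$, with the following properties. It satisfies $\ell(0)=0$ and is $\OO(\delta^{1/2-\gamma})$ in the Cameron--Martin norm. If $\D$ is the derivative with respect to $W^a$ in the direction $1-g_\delta+\ell$, then
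\[
\sup_{t\le1}\,(t+h)^\gamma\big[(\X_a-\D)\phi_t(y)-g_\delta(t)\sigma_a(y)\big]=\OO(a^{-R}\delta).
\]
\end{lemma}

\begin{proof}
Put $\eta_t=J_t^{-1}\sigma_a(\phi_t)$ and $g=g_\delta-\ell$. Variation of constants gives
\begin{equation}\label{var}
(\X_a-\D)\phi_t=J_t\Big(\eta_0+\int_0^t\eta\,dg\Big)=g(t)\sigma_a(\phi_t)-J_t\int_0^tg\,d\eta .
\end{equation}
Integrals of random Lipschitz functions are defined pathwise, by parts. For $\delta>1/8$ the lemma follows from the first equality, so let $\delta\le1/8$.

Put $\Delta=\lceil\delta^{-\vartheta}\rceil$. We write $\tO$ for an $\OO$ bound that carries an extra power of $\Delta$. The finitely many exponents that occur are bounded by an absolute constant, independent of $\vartheta$, of $R$, and of the integer $m_0$ below. Fix $\vartheta>0$ so that these powers are at most $C\delta^{-1/30}$. Then fix $m_0$ and $R$ so that $\Delta^{-m_0}$ and $\Delta^{1-R}$ are at most $\delta^2$.

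{\it Loops with prescribed Wiener integrals.} Divide an interval $Q$ into $\Delta^4$ equal cells. Let $e_i$ be the tent function on the $i$th cell, normalised in $L^2$, and put $\xi_i=(\int e_i\,dW^l)_{l\le\Delta}$. The matrix $\mathsf E=\mathrm{Id}-\Delta^{-4}\sum_i\xi_i\xi_i^\top$ is a quadratic polynomial whose Hilbert--Schmidt norm has second moment at most $2\Delta^{-2}$. So $\mathsf E=\OO(1/\Delta)$. For $v\in\R^\Delta$ define
\[
\Pi_Qv=\Delta^{-4}\sum_i\Big(\xi_i\cdot\sum_{m=0}^{m_0-1}\mathsf E^mv\Big)e_i.
\]
This function is supported in $Q$, and $(\int\Pi_Qv\,dW^l)_{l\le\Delta}=v-\mathsf E^{m_0}v$. If $v=\tO(\alpha)$ is random, then
\begin{equation}\label{Pi}
\begin{gathered}
\sup_t\Pi_Qv=\tO(\alpha|Q|^{-1/2}),\qquad\sup_t\tfrac d{dt}\Pi_Qv=\tO(\alpha|Q|^{-3/2}),\\
\Big(\int\Pi_Qv\,dW^l\Big)_{l\le\Delta}=v+\tO(\alpha\delta^2).
\end{gathered}
\end{equation}

{\it Construction of $\ell$.} Let $\delta'=\delta^{2/3}$. Divide $Q'=[\delta',2\delta']$ into $\lceil\delta^{-1/2}\rceil$ equal intervals $Q$, with left endpoints $t_Q$. Their length is comparable to $\delta^{7/6}$. A maximum over them costs at most one factor $\Delta$, as is seen by using a large moment. Put
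\[
\tilde g=g_{\delta'}-\Pi_{Q'}\Big(\int g_{\delta'}\,dW^l\Big)_{l\le\Delta},\qquad c_Q=-\int_Qd\tilde g .
\]
By \eqref{Pi}, the derivative of $\tilde g$ is $\tO(1/\delta')$, and $-\int W^m\,d\tilde g=\int\tilde g\,dW^m=\tO(\delta^2)$ for $m\le\Delta$. Therefore
\begin{equation}\label{cQ}
\sum_Qc_Q=1,\qquad c_Q=\tO(\delta^{1/2}),\qquad\sum_Qc_QW^m_{t_Q}=\tO(\delta^{7/12})\quad(m\le\Delta).
\end{equation}
Define
\[
v^l=\int g_\delta\,dW^l\quad(l\le\Delta),\qquad\ell=\sum_Qc_Q\,\Pi_Qv .
\]
Since $v=\tO(\sqrt\delta)$, we get $\sup_t\ell=\tO(\delta^{5/12})$ and $\sup_t\dot\ell=\tO(\delta^{-3/4})$. The Cameron--Martin norm of $\ell$ is thus $\tO(\delta^{-5/12})$, which is $\OO(\delta^{-9/20})$, as required.

{\it Cancellation.} We omit a common factor $a^{-R}$ from all bounds. Let $\eta^l_t=J_t^{-1}[\sigma_l,\sigma_a](\phi_t)$ and $\eta^{lm}=[\sigma_m,[\sigma_l,\sigma_a]](y)$. These are $\OO(l^{-R})$ and $\OO((lm)^{-R})$. It\^o's formula and (c) give, for $t\le t'$,
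\[
\eta_{t'}-\eta_t=\sum_l\eta^l_t(W^l_{t'}-W^l_t)+\OO(t'-t),\qquad
\eta^l_t=\eta^l_0+\sum_m\eta^{lm}W^m_t+\OO(l^{-R}t).
\]
Indices $l,m>\Delta$ contribute only $\tO(\delta^2)$ in what follows. The first expansion gives
\[
\int g_\delta\,d\eta=\frac1\delta\int_\delta^{2\delta}(\eta_t-\eta_0)\,dt=\sum_{l\le\Delta}\eta^l_0v^l+\OO(\delta).
\]
Combined with \eqref{Pi}, it also gives
\[
\int\Pi_Qv\,d\eta=-\int_Q(\eta_t-\eta_{t_Q})\,d\Pi_Qv=\sum_{l\le\Delta}\eta^l_{t_Q}v^l+\tO(\delta^{13/12}).
\]
By the second expansion and \eqref{cQ}, $\sum_Qc_Q\eta^l_{t_Q}=\eta^l_0+\tO(l^{-R}\delta^{7/12})$. Hence
\[
\int\ell\,d\eta=\sum_{l\le\Delta}\eta_0^lv^l+\tO(\delta^{13/12}),\qquad\text{and so}\qquad\int g\,d\eta=\OO(\delta).
\]
Since $g$ and $g_\delta$ vanish after $2\delta'$, this and \eqref{var} prove the estimate for $t\ge2\delta'$.

Uniformly in $t\le2\delta'$, the integrals $\int_0^tg_\delta\,d\eta$ and $\int_0^t\ell\,d\eta$ are $\tO(\sqrt\delta)$, by the same integrations by parts. Moreover
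\[
g(t)\sigma_a(\phi_t)-g_\delta(t)\sigma_a(y)=g_\delta(t)\big(\sigma_a(\phi_t)-\sigma_a(y)\big)-\ell(t)\sigma_a(\phi_t)=\tO(\delta^{5/12}).
\]
On this range $(t+h)^\gamma\le C\delta^{19/30}$. As $\frac{19}{30}+\frac5{12}-\frac1{30}>1$, the proof is complete.
\end{proof}

We observe paths through noisy block averages. Let $N_k$, $1\le k\le1/h$, be standard normal vectors in $\R^{n+d}$, with $(W,N)$ independent of the filtration in Condition M. Let $B_k=((k-1)h,kh]$. For $s\in[0,1]$, $y\in\R^{n+d}$ and $o=(o_k)$, define $\Y=\Y(s,o,y)$ by
\[
\Y_k=o_k+\frac1h\int_{B_k\cap[s,1]}\phi_{t-s}(y)\,dt+\sqrt h\,N_k .
\]
Test functions $F$ of $\Y$ are smooth with compact support. For a vector $\vv=(\vv_k)$, we write $\vv=\OO_*(\alpha)$ if $\vv_k=0$ for $kh\le s$ and $\max_k(kh-s+h)^\gamma\vv_k=\OO(\alpha)$.

For $0\le j\le j_*$, let $\D^a_j$ be the operator of Lemma \ref{le:loop} with $\delta=a^6\delta_j$. The factor $a^6$ will make the sums over $a$ converge. The direction of $\D_j^a$ is a non-random ramp of norm $a^{-3}\delta_j^{-1/2}$, plus $\OO(a^{-2}\delta_j^{1/2-\gamma})$. The Gaussian associated with the ramp is
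\[
w^a_j=\delta^{-1}(W^a_{2\delta}-W^a_\delta),\qquad\delta=a^6\delta_j.
\]
The direction does not depend on $y$, so $\D^a_j$ commutes with every $\X_b$. Also $\D^a_{j_*}\Y=0$. By Lemma \ref{le:loop},
\begin{equation}\label{U}
\U^a_j:=(\X_a-\D^a_j)\Y=\bar\U^a_j+\OO_*(a^{6-R}\delta_j).
\end{equation}
Here $\bar\U^a_j$ is non-random, and its $k$th entry is at most $Ca^{-R}\one\{0<kh-s\le3a^6\delta_j\}$. Both $\bar\U_j^a$ and $\U_j^a$ are $\OO_*(a^{6-R}\delta_j^\gamma)$.

\begin{lemma}\label{le:H}
There are operators $\HH_a$ such that, for every test function $F$ and every $\xi=\OO(1)$,
\[
\X_a\E[\xi F(\Y)]=\E[(\HH_a\xi)F(\Y)].
\]
Each $\HH_a$ is the sum of two operators. One is the adjoint of a derivative in a non-random direction of size $\OO(a^{-2}h^{-1/2})$. The other maps $\OO(\alpha)$ into $\OO(a^{-2}h^{1/2-\gamma}\alpha)$, and likewise for $\OO_*$.
\end{lemma}

\begin{proof}
Put $\mathcal N^a=h^{-1/2}\U^a_0\cdot\nabla_N$. By \eqref{U}, $\X_aF(\Y)=(\D^a_0+\mathcal N^a)F(\Y)$. Take $\HH_a=\X_a+(\D_0^a+\mathcal N^a)^*$. The Euclidean norm of $\bar\U^a_0$ is at most $Ca^{3-R}$. Since $2\gamma>1$, an $\OO_*(\alpha)$ vector is $\OO(\alpha h^{-\gamma})$ in the Euclidean norm. So the direction of $\mathcal N^a$ is a non-random $\OO(a^{-2}h^{-1/2})$ plus $\OO(a^{-2}h^{1/2-\gamma})$. Now apply (a).
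\end{proof}

The next lemma replaces higher derivatives by a single derivative of $F$.

\begin{lemma}\label{le:word}
Let $r\in\{2,3,4\}$ and $1\le a_1,\dots,a_r\le d$. For every test function $F$,
\[
\X_{a_1}\cdots\X_{a_r}\E F(\Y)=\E\Big[\nabla F(\Y)\cdot\sum_{j=-1}^{j_*-1}\sum_{m=1}^r(\pi_{jm}\mathbf u_{jm}+\mathbf e_{jm})\Big],
\]
where the following objects do not depend on $F$.
\begin{enumerate}
\item $\mathbf e_{jm}=\OO_*\big(\delta_j^{(3-r)/2}\prod_ia_i^{-2}\big)$.
\item $\mathbf u_{jm}$ is non-random, with $k$th entry at most $Ca_m^{-R}\one\{0<kh-s\le6a_m^6\delta_j\}$.
\item $\pi_{jm}$ is a Wick product of centred Gaussians indexed by $i\ne m$, with standard deviations at most $Ca_i^{-2}\delta_j^{-1/2}$. For $j\ge0$ the $i$th of these is $w_j^{a_i}$ or $w_{j+1}^{a_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In every term below, each index $a_i$ contributes a factor at most $a_i^{-2}$, which we omit. Let $P_j=\D^{a_r}_j\cdots\D^{a_1}_j$. Since $P_{j_*}F(\Y)=0$, it suffices to treat $\X_{a_1}\cdots\X_{a_r}-P_0$, which gives the terms $j=-1$, and the differences $P_j-P_{j+1}$.

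The $\X$'s commute with the $\D$'s, so
\[
\X_{a_1}\cdots\X_{a_r}-P_0=\sum_m\D_0^{a_r}\cdots\D_0^{a_{m+1}}\,\X_{a_1}\cdots\X_{a_{m-1}}(\X_{a_m}-\D_0^{a_m}).
\]
Apply the $m$th term to $F(\Y)$ and take expectations. Integration by parts and Lemma \ref{le:H} give
\[
\E\big[\nabla F(\Y)\cdot\HH_{a_1}\cdots\HH_{a_{m-1}}(\pi\,\U_0^{a_m})\big],\qquad\pi=(\D_0^{a_{m+1}})^*\cdots(\D_0^{a_r})^*1.
\]
Keeping only the non-random directions and $\bar\U_0^{a_m}$ gives $\pi_{-1,m}\bar\U^{a_m}_0$, by (b). Any other term either contains the remainder in \eqref{U} and is $\OO_*(h^{-(r-1)/2}h)$, or contains one of the smaller operators and is $\OO_*(h^{-(r-2)/2}h^{1/2-\gamma}h^\gamma)$. Both bounds equal $h^{(3-r)/2}$.

Next, with $\mathcal Z=\D^{a_m}_j-\D^{a_m}_{j+1}$ in the $m$th term,
\[
P_j-P_{j+1}=\sum_m\D_{j+1}^{a_r}\cdots\D_{j+1}^{a_{m+1}}\,\mathcal Z\,\D_j^{a_{m-1}}\cdots\D_j^{a_1},\qquad\mathcal Z\Y=\U_{j+1}^{a_m}-\U^{a_m}_j .
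\]
We claim that a product, in any order, of $\mathcal Z$ and $i\ge1$ of the other factors maps $\Y$ to $\OO_*(\delta_j^{1-i/2})$.

Suppose that $\mathcal Z$ acts first. The next factor kills the non-random part of $\mathcal Z\Y$. The remainder is $\OO_*(\delta_j)$, and each of the $i$ factors costs $\delta_j^{-1/2}$. Suppose instead that a factor $\D^b$ acts first, and write $\D^b\Y=\X_b\Y-\U^b$. The term $\U^b$ is handled in the same way. In the other term, commute $\X_b$ to the far left. What remains is a product with $i-1$ other factors. If $i\ge2$ we conclude by induction, and if $i=1$ we use $\mathcal Z\Y=\OO_*(\delta_j^\gamma)$. This proves the claim.

Now move $\mathcal Z$ to the right, and do the same with each commutator that arises. We obtain a sum of products of $r-1-i$ factors $\D$, followed by an $i$-fold commutator $\mathcal Z'$ of $\mathcal Z$ with the remaining factors. The operator $\mathcal Z'$ has first order, so $\mathcal Z'F(\Y)=\nabla F(\Y)\cdot\mathcal Z'\Y$. Integrating the factors $\D$ by parts gives a weight $\OO(\delta_j^{-(r-1-i)/2})$. By the claim, the terms with $i\ge1$ are $\OO_*(\delta_j^{(3-r)/2})$. For $i=0$ we keep the non-random directions and $\mathbf u_{jm}=\bar\U^{a_m}_{j+1}-\bar\U_j^{a_m}$, and bound the rest as for $j=-1$.
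\end{proof}

We now interpolate between $Z$ and $Y$. Let
\[
o_k(s)=\frac1h\int_{B_k\cap[0,s]}Y_t\,dt,\qquad\Y^s=\Y(s,o(s),Y_s).
\]
Thus $\Y^0$ records $Z$ and $\Y^1$ records $Y$. Set $\Y^s=\Y^0$ for $s<0$ and $\Y^s=\Y^1$ for $s>1$. The path recorded by $\Y^s$ has the driver $S^{(s)}_t=S_{t\wedge s}+W_{(t-s)^+}$.

For a path $X=(X^b)$ and $t\ge-h$, put
\[
w^b_j(t;X)=\delta^{-1}\big(X^b_{(t+2\delta)\wedge1}-X^b_{(t+\delta)\wedge1}\big),\qquad\delta=b^6\delta_j.
\]
For a record $\xx=(\xx_k)$ we use the same notation, with $X^b$ equal to $b^R\xx_{k,n+b}$ on $B_k$ and extended to $0$ by continuity. Each $S^{(s),b}$ is a martingale with bounded rate of quadratic variation. By the exponential martingale inequality and a union bound, there is $C_1$ such that, for each $s\in[0,1]$, outside an event of probability $\lambda^{4p}$,
\begin{equation}\label{good}
\begin{gathered}
|w^b_j(t';S^{(s)})-w_j^b(t;\Y^s)|\le C_1b^R\lambda\Lambda/\delta_j\qquad(|t-t'|\le h),\\
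|w^b_j(s;S^{(s)})|\le C_1b^{-3}\sqrt{\Lambda/\delta_j},
\end{gathered}
\end{equation}
for all $b\le d$ and $0\le j\le j_*$. Define
\begin{align*}
\hat w^b_j(s,\xx)&=\min\Big\{|w^b_j(s;\xx)|+C_1b^R\lambda\Lambda/\delta_j,\ C_1b^{-3}\sqrt{\Lambda/\delta_j}\Big\},\\
I_j(t)&=\sum_aa^{-R}\one\{0<t\le7a^6\delta_j\},\qquad\kappa_j=1+\Lambda\big(2^{-j/2}+\delta_j^{1/2}\big),\\
\Gamma_k(s,\xx)&=\lambda\sum_{j=0}^{j_*}I_j(kh-s)\Big(\frac{\kappa_j}{\delta_j}+\sum_{b\le d}b^2\hat w^b_j(s,\xx)^2\Big),
\end{align*}
and set $\Gamma_k=0$ for $s<-h$. Note that $\int I_j\le C\delta_j$ and $\sum_j\kappa_j\le C\Lambda$.

\begin{lemma}\label{le:cont}
If $L$ is large, there are random variables $\Theta^s$ and $\rho_s\ge0$, and random vectors $\vv^s$, all vanishing for $|s|>1$, with the following properties.
\begin{enumerate}
\item The signed measures $\mu_s(F)=\E[(1+\Theta^s)F(\Y^s)]$ have mass one, and $\mu_{s_2}(F)-\mu_{s_1}(F)=\int_{s_1}^{s_2}\E[\nabla F(\Y^s)\cdot\vv^s]\,ds$.
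\item $\E(\frac12+\Theta^s)^-\le C\lambda^{2p+2}$.
\item $\|\rho_s\|_p\le C\lambda\Lambda$, and for $s\le s'\le s+h$,
\[
|\vv^{s'}_k|\le C\,\Gamma_k(s,\Y^{s'})+\rho_{s'}(kh-s)^{-\gamma}\one\{kh>s\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Repeated indices are summed from $1$ to $d$. For $0\le s<1$ put $\Theta^s=\lambda^2\psi_s^{ab}\HH_a\HH_b1$, evaluated at $y=Y_s$. Let $u(s,o,y)=\E F(\Y(s,o,y))$. By Lemma \ref{le:H},
\[
\mu_s(F)=\E\big[(u+\lambda^2\psi^{ab}\X_a\X_bu)(s,o(s),Y_s)\big].
\]
The same identity for $F=1$ shows that the mass is one. At $s=1$ the function $u$ does not depend on $y$, so we may continue with $\Theta^s=0$ for $s\ge1$.

For $s$ inside $B_k$, $u$ solves the Kolmogorov equation
\[
\partial_su+\tfrac12\X_c\X_cu+\X_0'u=0,\qquad\X_0'=\sigma_0\cdot\nabla_y+h^{-1}y\cdot\nabla_{o_k}.
\]
Apply It\^o's formula. By Condition M the terms $\frac12(A^{ab}-\delta^{ab})\X_a\X_bu$ cancel. With the bounded process $T^{abc}=d\langle M^{ab},S^c\rangle/ds$, we are left with
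\begin{multline}\label{deriv}
\frac d{ds}\mu_s(F)=\E\Big[\lambda G^{ab}\X_a\X_bu+\lambda T^{abc}\X_c\X_a\X_bu+\lambda^2\psi^{ab}[\X_0',\X_a\X_b]u\\
+\tfrac12\lambda^2\psi^{ab}\big(A^{cl}\X_c\X_l\X_a\X_b-\X_a\X_b\X_c\X_c\big)u\Big].
\end{multline}
Lemma \ref{le:word} converts every term except the commutator. For that term let $\mathcal K_a=[\X'_0,\X_a]$. Then
\[
[\X_0',\X_a\X_b]=\X_b\mathcal K_a+\X_a\mathcal K_b+[\mathcal K_a,\X_b].
\]
The vector $\mathcal K_a\Y$ equals $-h^{-1}\sigma_a(y)$ in block $k$, plus $\OO_*(a^{-R})$. Also $[\mathcal K_a,\X_b]\Y=\OO_*((ab)^{-R}h^{\gamma-1})$. By Lemma \ref{le:H}, the commutator contributes $\lambda^2\psi^{ab}$ times
\[
\HH_b\mathcal K_a\Y+\HH_a\mathcal K_b\Y+[\mathcal K_a,\X_b]\Y .
\]
This vector has a main part in block $k$, which is $h^{-1}$ times Gaussians of standard deviation at most $C(ab)^{-2}h^{-1/2}$. Its remainder is $\OO_*((ab)^{-2}h^{-1/2})$. Adding all contributions defines $\vv^s$ for $0\le s<1$.

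For $-1\le s<0$, put $\Theta^s=(1+s)\Theta^0$ and $\vv^s=\lambda^2\psi^{ab}_0\HH_a(\X_b\Y)$, evaluated at time $0$. Then (1) holds on this range too, and $\|\max_k|\vv_k^s|\|_p\le C\lambda^2h^{-1/2}\le C\lambda$. This gives (3) for $s'<0$.

To prove (2), condition on the filtration of $S$ at time $s$. By Lemma \ref{le:H}, $\Theta^s$ is a quadratic Gaussian polynomial plus $\OO(\lambda^2h^{-\gamma})=\OO(h^{1/20})$. The polynomial has $L^2$ norm at most $C_2/(L\Lambda)$, with $C_2$ independent of $L$. Apply (b) with $q=(4p+4)\Lambda$. If $L\ge4eC_2(4p+4)$, the polynomial exceeds $1/4$ in modulus with probability at most $e^{-q}=\lambda^{4p+4}$. A high moment gives the same bound, up to a constant, for the other part. The Cauchy--Schwarz inequality now gives (2).

It remains to prove (3) for $0\le s'<1$. The remainders in $\vv^{s'}$ add up to
\[
\OO_*\Big(\sum_j\big(\lambda\delta_j^{1/2}+\lambda+\lambda^2\delta_j^{-1/2}\big)\Big)=\OO_*(\lambda\Lambda),
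\]
and we include them in $\rho_{s'}$. The record $\Y^{s'}$ does not involve $W$ after time $1-s'$. We may therefore average the main terms over that part of $W$. Wick products remain Wick products, the standard deviations do not increase, and $w^b_j$ becomes $w^b_j(s';S^{(s')})$.

By (b) and a union bound, outside an event of probability $C\lambda^{4p}$, \eqref{good} holds at $s'$ and each Wick product of degree $i$ is at most $C\Lambda^{i/2}$ times the product of its standard deviations. The main terms, maximised over $k$, have $L^{2p}$ norm at most $C/\lambda$. So their restriction to the exceptional event can also be included in $\rho_{s'}$.

Off that event, sum over all indices except the one that produces $I_j$. The terms with $r=2$ and $r=4$ are bounded by $CI_j(kh-s)$ times
\[
\lambda\sqrt{\Lambda/\delta_j}\qquad\text{and}\qquad\lambda^2(\Lambda/\delta_j)^{3/2}\le C\lambda\Lambda2^{-j/2}/\delta_j
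\]
respectively, where $j=-1$ is merged with $j=0$. The commutator term, and the term with $r=3$ and $j=-1$, are bounded by $CI_0(kh-s)\lambda\Lambda/h$. All these are covered by the $\kappa_j$ in $\Gamma_k$. For $r=3$ and $j\ge0$, the Wick products are of the form $ww'-\E ww'$. Their sum is at most
\[
\frac C{\delta_j}+C\Big(\sum_b\big(|w_j^b|+|w^b_{j+1}|\big)\Big)^2\le\frac C{\delta_j}+C\sum_bb^2\big(|w^b_j|^2+|w^b_{j+1}|^2\big).
\]
By \eqref{good}, $|w^b_j(s';S^{(s')})|\le\hat w^b_j(s,\Y^{s'})$. Since $I_j\le I_{j+1}$, (3) follows.
\end{proof}

\begin{theorem}\label{th-0}
Assume Condition M, and let $T,p<\infty$. There is $C$ such that, for all small $\lambda$, the solutions of \eqref{YZ} can be coupled so that
\[
\Big\|\sup_{t\le T}|Y_t-Z_t|\Big\|_p\le C\lambda\log(1/\lambda).
\]
\end{theorem}

\begin{proof}
We first make the measures $\mu_s$ positive. Define
\[
\nu(F)=\frac1h\int_{-1}^1\E\big[(\tfrac12+\Theta^s)^-F(\Y^s)\big]ds,\qquad
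\tilde\mu_s=\nu+\frac1h\int_s^{s+h}\mu_{s'}\,ds',\quad-2\le s\le1.
\]
The mass $|\nu|$ is at most $C\lambda^{2p}$. Let $m_s$ be the law of $\Y^{s'}$, where $s'$ is uniform on $[s,s+h]$ and independent of everything else. Then $\tilde\mu_s\ge\frac12m_s$. By Lemma \ref{le:cont}(1), $\tilde\mu_s$ solves the continuity equation with velocity
\[
v_s(\xx)=\frac{dm_s}{d\tilde\mu_s}(\xx)\ \E\big[\vv^{s'}\,\big|\,\Y^{s'}=\xx\big].
\]
By Lemma \ref{le:cont}(3) and Jensen's inequality,
\begin{equation}\label{vel}
|v_{s,k}(\xx)|\le C\,\Gamma_k(s,\xx)+\tilde\rho_s(\xx)(kh-s)^{-\gamma}\one\{kh>s\},\qquad\int\tilde\rho_s^{\,p}\,d\tilde\mu_s\le(C\lambda\Lambda)^p.
\end{equation}
Section \ref{se:super} gives a measure on integral curves $(\xx_s)$ of $v$ with marginals $\tilde\mu_s$. Its end marginals are $\mathrm{Law}(\Y^0)+\nu$ and $\mathrm{Law}(\Y^1)+\nu$. Multiply it by the density $d\,\mathrm{Law}(\Y^0)/d\tilde\mu_{-2}\le1$, evaluated at $\xx_{-2}$. The result is a probability measure under which $\xx_{-2}$ has the law of $\Y^0$ and every $\xx_s$ has a law dominated by $\tilde\mu_s$.

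By the gluing lemma we may extend this space so that it carries $(W,N)$ with $\Y^0=\xx_{-2}$. We may also arrange that it carries $Y$, with its own observation noise, such that $\Y^1=\xx_1$ outside an event of probability $|\nu|$.

Let $\mathcal E$ be the supremum over $s$ of the largest coordinate of $\xx_s-\xx_{-2}$ in absolute value. It is finite. Since $p>1/(1-\gamma)$, \eqref{vel} and H\"older's inequality give
\begin{equation}\label{err}
\mathcal E\le C\max_k\int_{-h}^1\Gamma_k(s,\xx_s)\,ds+\rho,\qquad\|\rho\|_p\le C\lambda\Lambda.
\end{equation}
Bounding $\hat w_j^b$ by its cap would cost $\Lambda$ at each scale. To avoid this we compare all scales with the single Brownian motion $W$. On the event \eqref{good} for $\Y^0$,
\[
\hat w^b_j(s,\xx_s)\le|w^b_j(s;W)|+C\min\Big\{b^R(\mathcal E+\lambda\Lambda)/\delta_j,\ b^{-3}\sqrt{\Lambda/\delta_j}\Big\}.
\]
We have $\min\{x,y\}^2\le x^{1/R}y^{2-1/R}$ and $\sqrt{\Lambda\delta_j}\ge2^{j/2}\lambda\Lambda$. So the square of the minimum is at most
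\[
Cb^{-4}\,2^{-j/(2R)}\,\frac\Lambda{\delta_j}\Big(1+\frac{\mathcal E}{\lambda\Lambda}\Big)^{1/R}.
\]
Inserting this in \eqref{err} gives
\begin{equation}\label{boot}
\mathcal E\le C\lambda\Lambda\Big(1+\frac{\mathcal E}{\lambda\Lambda}\Big)^{1/R}+C\lambda\max_k\Sigma_k+\rho,
\end{equation}
where
\[
\Sigma_k=\sum_{j,b}b^2\int_{-h}^1I_j(kh-s)\,w_j^b(s;W)^2\,ds .
\]
By Young's inequality, the first term in \eqref{boot} is at most $\frac12\mathcal E+C\lambda\Lambda$.

In $\Sigma_k$ substitute $s=kh-x\delta_j$. This gives
\[
\Sigma_k=\sum_{a,b}a^{-R}b^{-4}\int_0^{7a^6}\sum_{j=0}^{j_*}\xi_j^2\,dx,\qquad\xi_j=\sqrt{b^6\delta_j}\;w^b_j(kh-x\delta_j;W),
\]
with $\xi_j=0$ when $kh-x\delta_j<-h$. Each $\xi_j$ is $(b^6\delta_j)^{-1/2}$ times an increment of $W^b$ over an interval of length at most $b^6\delta_j$. Hence $|\E\xi_j\xi_{j'}|\le2^{-|j-j'|/2}$, and the covariance matrix of $(\xi_j)$ has norm at most $6$. Comparison with a chi-square variable gives $\|\sum_j\xi_j^2\|_\Lambda\le C(j_*+\Lambda)\le C\Lambda$. By Minkowski's inequality, $\|\Sigma_k\|_\Lambda\le C\Lambda$. There are at most $\lambda^{-2}=e^{2\Lambda}$ values of $k$, so $\|\max_k\Sigma_k\|_p\le C\Lambda$.

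Thus $\mathcal E$, restricted to the event \eqref{good}, has $L^p$ norm at most $C\lambda\Lambda$. Outside an event of probability $C\lambda^{2p}$, the first $n$ coordinates of $Y$ and $Z$ lie within $C\sqrt{h\Lambda}\le C\lambda\Lambda$ of their records on every block. This again follows from the exponential martingale inequality. Finally $\|\sup_t|Y_t-Z_t|\|_{2p}\le C$ under any coupling, so the exceptional events contribute at most $C\lambda$.
\end{proof}

\section{The Averaging Principle}
We return to the notation of Section \ref{se:coord}. Let $(e_m)$ be the real trigonometric orthonormal basis on $\T^n$. Enumerate the pairs $(m,i)$, $1\le i\le2n$, by $a\ge1$ in order of increasing frequency. With $\varphi_i$ the $i$th column of $\varphi$, put
\[
S^a_t=\int_0^te_m(\theta_s)\,dB^i_s,\qquad\sigma_a(x)=\overline{\varphi_i(x,\cdot)\,e_m}.
\]
Then $\varphi(x,\theta_t)\,dB_t=\sum_a\sigma_a(x)\,dS^a_t$, and $\sum_a\sigma_a\sigma_a^\top=\mathsf a$ by Parseval's identity.

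\begin{lemma}\label{le:M}
For $\lambda=\sqrt\epsilon$ and for $\lambda=\epsilon$, these $S^a$ and $\sigma_a$ satisfy Condition M.
\end{lemma}

\begin{proof}
The decay of $\sigma_a$ follows from $\varphi\in C_b^\infty$. For $a=(m,i)$ and $b=(m',i')$ we have $A^{ab}=\delta_{ii'}e_me_{m'}$. So $A^{ab}-\delta^{ab}$ is a combination of at most four non-constant characters, with bounded coefficients. By \eqref{eig}, the functions $\psi^{ab}=-\frac12\Lo^{-1}(A^{ab}-\delta^{ab})$ and their first derivatives in $(x,\theta)$ are bounded uniformly in $a,b$. Now use \eqref{ito} and $\epsilon\le\lambda$.
\end{proof}

\begin{theorem}\label{th-1}
Assume Condition R and $\bar H([0,T])\subset D'$. Let $T^\epsilon$ be the exit time of $H(y^\epsilon_{t/\epsilon})$ from $D'$. For every $1\le p<\infty$ there is $C$ such that the following hold for all small $\epsilon$.
\begin{enumerate}
\item The process $y^\epsilon$ can be coupled with the solution $\zeta$ of \eqref{zeta} so that
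\[
\Big\|\sup_{t\le T\wedge T^\epsilon}\big|H(y^\epsilon_{t/\epsilon})-\bar H_t-\sqrt\epsilon\,\zeta_t\big|\Big\|_p\le C\epsilon\log(1/\epsilon).
\]
\item $P(T^\epsilon\le T)\le C\epsilon^p$, and
\[
\Big\|\sup_{t\le T\wedge T^\epsilon}\big|H(y^\epsilon_{t/\epsilon})-\bar H_t\big|\Big\|_p=\sqrt\epsilon\,\Big\|\sup_{t\le T}|\zeta_t|\Big\|_p+O\big(\epsilon\log(1/\epsilon)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\lambda=\sqrt\epsilon$ and $\xi_t=x_t-\bar H_t$. By \eqref{slow} and Gronwall's inequality, $\|\sup_{t\le T}|\xi_t|\|_q\le C_q\sqrt\epsilon$ for all $q$. Markov's inequality gives the bound on $P(T^\epsilon\le T)$. Expanding $\bar f$ and $\varphi$ about $\bar H_t$ in \eqref{slow}, we get
\[
\xi_t=\int_0^t\nabla\bar f(\bar H_s)\xi_s\,ds+\sqrt\epsilon\sum_a\int_0^t\sigma_a(\bar H_s)\,dS^a_s+\mathsf r_t,\qquad\Big\|\sup_{t\le T}|\mathsf r_t|\Big\|_p\le C\epsilon.
\]
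Let $\Phi_t$ be the fundamental matrix of $\nabla\bar f(\bar H_t)$, and put
\[
Y_t=\sum_a\int_0^t\Phi_s^{-1}\sigma_a(\bar H_s)\,dS_s^a.
\]
Then $\|\sup_t|\xi_t-\sqrt\epsilon\,\Phi_tY_t|\|_p\le C\epsilon$. Adjoin time as a coordinate, and cut the coefficients off smoothly outside $[0,T]$. The equation for $Y$ then has the form \eqref{YZ}, and $\Phi_tZ_t$ has the law of $\zeta$. Theorem \ref{th-0} couples $Y$ and $Z$ with error $C\sqrt\epsilon\log(1/\epsilon)$. Gluing this coupling to the joint law of $y^\epsilon$ and $Y$ proves (1). The rest of (2) follows from the triangle inequality.
\end{proof}

\begin{remark}
The same linearisation applies to Hasselmann's diffusion $dz=\bar f(z)\,dt+\sqrt\epsilon\sum_a\sigma_a(z)\,dW^a$, the approximation used in \cite{BK}. It lies within $C\epsilon$ of $\bar H+\sqrt\epsilon\,\zeta$ in the norm above, so (1) holds for it too.
\end{remark}

\section{Perturbation by a Hamiltonian Vector Field}
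If $K=X_k$ on $U_0$, then $f_i=-\Omega_i\cdot\nabla_\theta k$, so $\bar f=0$. Only this last property is needed. Let $z$ be the diffusion started at $x_0$ with generator
\[
\frac12\sum_{i,j}\mathsf a_{ij}\partial_i\partial_j+\sum_i\mathsf b_i\partial_i.
\]
Its law up to its exit time $\tau$ from $D'$ is well defined, because a smooth non-negative matrix function has a locally Lipschitz square root.

\begin{theorem}\label{th-2}
Assume Condition R and $\bar f=0$ on $D$. Let $\tau^\epsilon$ be the exit time of $H(y^\epsilon_{t/\epsilon^2})$ from $D'$. For all $T,p<\infty$ there is $C$ such that, for all small $\epsilon$, the processes $y^\epsilon$ and $z$ can be coupled so that
\[
\Big\|\sup_{t\le T\wedge\tau^\epsilon\wedge\tau}\big|H(y^\epsilon_{t/\epsilon^2})-z_t\big|\Big\|_p\le C\epsilon\log(1/\epsilon).
\]
For the modified equation of Section \ref{se:coord} the bound holds without stopping.
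\end{theorem}

\begin{proof}
Take $\lambda=\epsilon$. The function $L_K\chi+\mathsf b$ has average zero. Apply \eqref{ito} to $\psi=\Lo^{-1}(L_K\chi+\mathsf b)$ and combine the result with \eqref{slow}. This gives
\[
x_t=x_0+\sum_a\int_0^t\sigma_a(x_s)\,dS^a_s+\int_0^t\mathsf b(x_s)\,ds+\mathsf r_t,\qquad\Big\|\sup_{t\le T}|\mathsf r_t|\Big\|_p\le C\epsilon .
\]
Let $Y$ and $Z$ solve \eqref{YZ} with $\beta=\mathsf b$. By Burkholder's and Gronwall's inequalities, $\|\sup_t|x_t-Y_t|\|_p\le C\epsilon$. The process $Z$ has the generator of $z$. Apply Lemma \ref{le:M} and Theorem \ref{th-0}, and glue the couplings.
\end{proof}

\section{Optimality of the Rates}

\begin{theorem}\label{th-3}
Suppose that $f(x_0,\cdot)$ is not constant and that $T>0$. There is $c>0$ such that, for any choice of couplings, the suprema in Theorem \ref{th-1}(1) and Theorem \ref{th-2} exceed $c\,\epsilon\log(1/\epsilon)$ with probability tending to one as $\epsilon\to0$.
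\end{theorem}

\begin{proof}
In the first case let $\lambda=\sqrt\epsilon$, $X=(x-\bar H)/\lambda$ and $Z=\zeta$. In the second let $\lambda=\epsilon$, $X=x$ and $Z=z$. In both cases $X$ is Lipschitz in time with constant $C/\lambda$. It suffices to bound $\sup_{t\le\lambda}|X_t-Z_t|$ from below by $c\lambda\Lambda$.

Since $\mathsf a(x_0)\ne0$, there is a unit vector $e$ with $e\cdot\mathsf a(x_0)e=2\alpha>0$. With probability tending to one, the following hold on $[0,\lambda]$. No exit from $D'$ occurs, by \eqref{slow} and the continuity of $Z$. The drift of $e\cdot Z$ is bounded by $C$. Its quadratic variation grows at rate at least $\alpha$.

Write the martingale part of $e\cdot Z$ as a time-changed Brownian motion, and put $u=\kappa\lambda^2\Lambda$ with a constant $\kappa>0$. The interval $[0,\alpha\lambda]$ contains at least $\lambda^{-1/2}$ disjoint intervals of length $\alpha u$. On each of them, independently, the Brownian increment exceeds $\frac12\sqrt{\alpha u\Lambda}$ with probability at least $\lambda^{1/4}$. With probability tending to one, some increment does so. It corresponds to an interval of length at most $u$ in the original time. Comparing $X$ and $Z$ at the two ends of that interval gives
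\[
2\sup_{t\le\lambda}|X_t-Z_t|\ge\tfrac12\sqrt{\alpha\kappa}\,\lambda\Lambda-C\kappa\lambda\Lambda-Cu.
\]
Choose $\kappa$ small. Every event used concerns $X$ alone or $Z$ alone, so the bound holds under any coupling.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJK} A. Alfonsi, B. Jourdain and A. Kohatsu-Higa, Pathwise optimal transport bounds between a one-dimensional diffusion and its Euler scheme, {\it Ann. Appl. Probab.} 24 (2014), 1049--1080.
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{AM} M. Antoniou and I. Melbourne, Rate of convergence in the weak invariance principle for deterministic systems, arXiv:1806.01204.
\bibitem{BK} V. Bakhtin and Yu. Kifer, Diffusion approximation for slow motion in fully coupled averaging, {\it Probab. Theory Related Fields} 129 (2004), 157--181.
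\bibitem{Bo} T. Bonis, Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem, {\it Probab. Theory Related Fields} 178 (2020).
\bibitem{Da} A. M. Davie, KMT theory applied to approximations of SDE, in {\it Stochastic Analysis and Applications 2014}, Springer, 185--201.
\bibitem{EL} K. D. Elworthy and X.-M. Li, Formulae for the derivatives of heat semigroups, {\it J. Funct. Anal.} 125 (1994), 252--286.
\bibitem{FL} G. Flint and T. Lyons, Pathwise approximation of SDEs by coupling piecewise abelian rough paths, arXiv:1505.01298.
\bibitem{FK} P. Friz and Yu. Kifer, Almost sure diffusion approximation in averaging via rough paths theory, arXiv:2111.05390.
\bibitem{Ki} Yu. Kifer, Strong diffusion approximation in averaging with dynamical systems fast motions, arXiv:2105.01940.
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, {\it Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131.
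\bibitem{Ku} H. Kunita, {\it Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
\bibitem{Li08} X.-M. Li, An averaging principle for a completely integrable stochastic Hamiltonian system, {\it Nonlinearity} 21 (2008), 803--822.
\bibitem{Li16} X.-M. Li, Limits of random differential equations on manifolds, arXiv:1501.04793.
\bibitem{LW} Z. Liu and Z. Wang, Wasserstein convergence rates in the invariance principle for deterministic dynamical systems, arXiv:2204.00263.
\bibitem{Nu} D. Nualart, {\it The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, Martingale approach to some limit theorems, in {\it Papers from the Duke Turbulence Conference}, Duke University, 1977.
\bibitem{RX1} M. R\"ockner and L. Xie, Averaging principle and normal deviations for multiscale stochastic systems, {\it Comm. Math. Phys.} 383 (2021), 1889--1937.
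\bibitem{RX2} M. R\"ockner and L. Xie, Diffusion approximation for fully coupled stochastic differential equations, arXiv:2008.04817.
\bibitem{Za} A. Yu. Zaitsev, Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments, {\it ESAIM Probab. Statist.} 2 (1998), 41--108.
\end{thebibliography}

\end{document}
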